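# The sign of the correlation correction to the band gap of conducting polymers

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the exact band gap of the dimerized Pariser-Parr-Pople chain with its Hartree-Fock value, with errors bounded uniformly in the chain length. For an interaction of large range $R$, correlations lower the gap at every coupling strength and every dimerization $z$, by at least an explicit polarization energy of order $1/R$. At weak coupling we obtain the exact leading correction for a general interaction, including an unscreened Coulomb tail. For the Hubbard interaction it is positive at every $z$, and near the dimer limit the positive sign persists at all couplings. For a short-range interaction and small $z$, the sign reverses when the ratio of forward to backward scattering passes $3+\sqrt{10}$. A Coulomb tail gives a negative correction proportional to $z\ln^4z$, and the dielectric constant needed to reverse it diverges as $z\to0$.

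## I. INTRODUCTION

Self-consistent field theory gives *trans*-polyacetylene a band gap several times the measured one [1]. The usual explanation is that an added carrier polarizes the other electrons, as in Toyozawa's electronic polaron [2]. The carrier also blocks virtual excitations of the ground state, which works in the opposite direction. Whether correlations widen or narrow the gap depends on the balance.

Wu [3] studied this balance with a truncated projection technique. He found that the correlation gap $E_{\rm CG}$, the exact gap minus the mean-field gap, is positive for the Hubbard interaction, negative for the Ohno interaction, and positive again after screening. These conclusions were numerical, and the truncation error was not bounded.

Correlated gaps of polyacetylene have also been computed *ab initio* [4-6], and the dimerized Hubbard chain has been treated by bosonization [7]. The closest work is that of Grage, Gebhard and Rissler [8]. They wrote the second-order gap of this model as momentum sums, evaluated them, and compared the result with density-matrix renormalization group data. Rigorous work has concentrated on the existence of a gap, under weak perturbations [9,10] or at strong repulsion [11]. We know of no proof that long-range correlations lower the gap, and of no analytic criterion for the sign.

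Here we prove sign laws for the exact gap. The strongest, Theorem 4, needs no weak-coupling assumption. Theorem 1 shows that the second-order self-energy gives the true leading correction in the infinite chain, even without screening. Theorems 2 and 3 determine its sign.

Section II defines the model. Section III constructs a projection onto one-particle states without truncation, and Sec. IV evaluates the correlation gap. Section V treats the Hubbard and long-range interactions. Section VI states the limits of the results. The estimates are proved in the appendixes.

## II. MODEL HAMILTONIAN

On a ring of $L$ sites, with $L$ a multiple of 4, let $H=H_0+\mathcal V$, where

$$H_0=-t\sum_{l,s}[1+(-1)^lz]\,(c^\dagger_{l+1,s}c_{ls}+{\rm h.c.}),\qquad \mathcal V=\frac U2\sum_{l,l'}v(l-l')\rho_l\rho_{l'}. \tag{2.1}$$

Here $0<z<1$, $U>0$ and $\rho_l=\sum_sc^\dagger_{ls}c_{ls}-1$. Write $|r|$ for distance on the ring, $\nabla$ for the forward difference, and $\hat v(q)=\sum_rv(r)e^{iqr}$. We assume that $v$ is real and even, converges pointwise as $L\to\infty$, and satisfies

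$$v(0)=1,\qquad \hat v\ge0,\qquad |v(r)|\le\frac b{1+|r|},\qquad|\nabla v(r)|\le\frac b{(1+|r|)^2}, \tag{2.2}$$

with $b$ independent of $L$. This covers the Hubbard interaction and a nearest-neighbor repulsion up to $U/2$. It also covers the Ohno potential $(1+d^2/r_0^2)^{-1/2}$, with $d$ the distance between atoms on a circle, which is positive definite because it is a mixture of Gaussians. Dividing the off-site values by a dielectric constant $\epsilon_0\ge1$ preserves (2.2). All constants $c,C$ below are independent of $L$.

For a matrix $M$ put $d\Gamma(M)=\sum M_{ll'}c^\dagger_{ls}c_{l's}$. After multiplying the $c_{ls}$ by the repeating signs $+,-,-,+$, we have $H_0=d\Gamma(h)$ with $h_{2j,2j+1}=t(1+z)$ and $h_{2j+1,2j+2}=-t(1-z)$. The conduction orbitals are

$$u_k(l)=L^{-1/2}e^{ikl+i(-1)^l\theta_k/2},\qquad e_ke^{i\theta_k}=z\cos k+i\sin k, \tag{2.3}$$

with energies $\varepsilon_k=2te_k>0$ and $k$ taken modulo $\pi$. The valence orbitals are $(-1)^lu_k$. The angle is odd, $\theta_{k+\pi}=\theta_k+\pi$, and $\theta'_k=z/e_k^2$. The band edge is at $k=0$, with energy $\Delta=2tz$.

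Let $E(N)$ be the lowest energy with $N$ electrons. The particle-hole transformation $c_{ls}\to(-1)^lc^\dagger_{ls}$ leaves $H$ invariant, so the band gap is $E_{\rm gap}=2[E(L+1)-E(L)]$.

The Hartree-Fock (HF) matrix solves

$$F=h+\tfrac12U\,v\circ{\rm sgn}\,F, \tag{2.4}$$

where $\circ$ is the entrywise product. We set

$$E^{\rm HF}_{\rm gap}=2\min|F|,\qquad E_{\rm CG}=E_{\rm gap}-E_{\rm gap}^{\rm HF}. \tag{2.5}$$

Appendix A solves (2.4) at weak coupling and at large range, and shows that in both cases the solution gives the lowest of all Slater determinants. For the Hubbard interaction $F=h$ is a solution at every $U$, and we keep $4tz$ as the reference gap.

## III. PROJECTION TECHNIQUE

In this section $U$ is small. We use the exponential ansatz of Kirkwood and Thomas [12], with $\ell^1$ estimates for excited states as in Refs. [9,13]. A Coulomb tail is not summable, so its monopole part has to be treated separately.

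Let $|0\rangle$ be the HF determinant and $n(r)=({\rm sgn}\,F)_{0r}$, which decays exponentially. For each two-site cell $j$, define electron and hole operators

$$a_{js},\ b^\dagger_{js}=2^{-1/2}\Big[c_{2j,s}\pm\sum_rn(r)c_{2j+r,s}\Big].$$

Let $\nu_j=\sum_s(a^\dagger_{js}a_{js}-b^\dagger_{js}b_{js})$ be the cell charge and $\mathcal N$ the total number of electrons and holes. Then

$$H=E^{\rm HF}+T+UW,\qquad T=H_1+UD,\qquad D=\tfrac12\sum_{i,j}v(2i-2j)\nu_i\nu_j\ge0. \tag{3.1}$$

Here $H_1$ describes free electrons and holes with energies $\varepsilon_k^{\rm HF}$, and $UW$ is the normal-ordered interaction minus $UD$.

For a set $Y$ of modes let $|Y\rangle=A^\dagger_Y|0\rangle$ be the occupation state, and put $\|\psi\|_1=\sum_Y|\psi_Y|$. Appendix B proves the following three facts.

(i) If $\mu\le0$, or if ${\rm Re}\,\mu\le2\Delta$ and $\psi$ contains only states with at least three particles, then

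$$\|(T-\mu)\psi\|_1\ge\tfrac14\Delta\,\|\mathcal N\psi\|_1. \tag{3.2}$$

(ii) There is a translation-invariant operator $S=\sum_XS_XA_X^\dagger$, summed over nonempty neutral sets, such that $e^S|0\rangle$ is an eigenvector of $H$. Call its eigenvalue $E$. In the norm (B1), $S|0\rangle=-UH_1^{-1}W|0\rangle+O(U^2)$.

(iii) One has $e^{-S}He^S=E+T+UB$ with $\|B\psi\|_1\le C\|\mathcal N\psi\|_1$. More precisely,

$$B|Y\rangle=\big[W+[W,S],A_Y^\dagger\big]|0\rangle+B'|Y\rangle+O(U^2|Y|), \tag{3.3}$$

where $B'$ increases $\mathcal N$. The terms $B'$ and $[W,S]$ each contribute $O(U|Y|)$.

By (i) and (iii), an eigenvector of $T+UB$ with a negative eigenvalue would satisfy $\mathcal N\psi=0$. Since $(T+UB)|0\rangle=0$, no such eigenvector exists. Hence $E=E(L)$.

Now consider charge one. Let $P$ project on the one-particle states and $\bar P=1-P$. States in the range of $\bar P$ have at least three particles. For ${\rm Re}\,\mu\le2\Delta$, the inverse $G=[\bar P(T+UB-\mu)\bar P]^{-1}$ therefore exists, and $\|\mathcal NG\psi\|_1\le C\|\psi\|_1$. Such a $\mu$ is an eigenvalue of $H-E$ exactly when it is an eigenvalue of

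$$H_{\rm eff}(\mu)=P(T+UB)P-U^2PB\bar P\,G\,\bar PBP. \tag{3.4}$$

This operator is diagonal in momentum and spin. Its first-order term vanishes, because the normal-ordered interaction has no one-particle matrix elements. On three-particle states $D$ is bounded, so there $G=(H_1-\mu)^{-1}+O(U)$. Inserting (ii) and (3.3) gives the eigenvalue equation

$$\mu=\varepsilon^{\rm HF}_k+U^2\Sigma_k(\mu)+O(U^3), \tag{3.5}$$

$$\Sigma_k(\mu)=\langle0|WH_1^{-1}a_k^\dagger a_kW|0\rangle-\langle0|a_kWP_3(H_1-\mu)^{-1}P_3Wa^\dagger_k|0\rangle, \tag{3.6}$$

where $P_3$ projects on three particles. The two terms of (3.6) are the loss of ground-state correlation and the gain of polarization energy identified in Ref. [3].

For $k=0$, the right side of (3.5) maps a disc of radius $CU^2$ about $\varepsilon_0^{\rm HF}$ continuously into itself. It therefore has a fixed point, which is real because $H$ is Hermitian. Consequently

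$$\min_k[\varepsilon_k^{\rm HF}+U^2\Sigma_k(\Delta)]-CU^3\le\tfrac12E_{\rm gap}\le\varepsilon_0^{\rm HF}+U^2\Sigma_0(\Delta)+CU^3. \tag{3.7}$$

The constants in this section can be taken uniform for $\frac12\le z\le1$.

## IV. CORRELATION GAP

Replacing the HF bands by the bare bands changes $\Sigma_k$ by $O(U)$, so we evaluate it with

$$c_{ls}=\sum_k[u_k(l)a_{ks}+(-1)^l\bar u_k(l)b^\dagger_{ks}].$$

Let $k_0+k_1+k_2+k_3=0$, and abbreviate $\theta_{k_i}$ to $\theta_i$, and similarly for $u$ and $e$. For $\{i,j,m\}=\{1,2,3\}$ put

$$q_i=k_0+k_i,\qquad\alpha_i=\tfrac12(\theta_0+\theta_i),\qquad\beta_i=\tfrac12(\theta_j+\theta_m),$$

$$w_i=e^{i\alpha_i}\big[\hat v(q_i+\pi)\cos\beta_i+i\,\hat v(q_i)\sin\beta_i\big]. \tag{4.1}$$

Since $\bar u_0\bar u_i(l)=L^{-1}e^{-iq_il}[\cos\alpha_i-i(-1)^l\sin\alpha_i]$, summation over sites gives

$$L\sum_{l,l'}v(l-l')(-1)^{l+l'}\,\bar u_0\bar u_i(l)\,\bar u_j\bar u_m(l')={\rm Re}\,w_i,$$

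$$L\sum_{l,l'}v(l-l')(-1)^{l'}\,\bar u_0\bar u_i(l)\,\bar u_j\bar u_m(l')=-i\,{\rm Im}\,w_i .$$

The first amplitude creates two pairs, one of them containing the electron $k_0$. The second scatters the electron $-k_0$ and creates one pair. Both terms of (3.6) are even in $k$ by time reversal.

With $x_i$ denoting either real amplitude, opposite spins contribute $x_1^2$ and equal spins contribute $\frac12(x_1-x_2)^2$. Averaging over permutations produces the quadratic form

$$Q(x)=\tfrac23\sum_ix_i^2-\tfrac13\sum_{i<j}x_ix_j .$$

With $\mathcal E=e_1+e_2+e_3$, we obtain

$$\Sigma_{k_0}(\Delta)=\frac1{2tL^2}\sum_{k_1,k_2}\left[\frac{Q({\rm Re}\,w)}{\mathcal E+e_0}-\frac{Q({\rm Im}\,w)}{\mathcal E-z}\right]. \tag{4.2}$$

A Coulomb singularity of $\hat v$ is harmless here. The ratios $\sin\beta_i/\sin(q_i/2)$ and $\cos\beta_i/\cos(q_i/2)$ are smooth. Up to a phase, $2\hat v(q)\sin(q/2)$ is the Fourier transform of $\nabla v$, and $\sum_r|\nabla v(r)||r|^{1/2}\le C$. Thus the $w_i$ are uniformly Hölder continuous with exponent $\frac12$, and they converge uniformly as $L\to\infty$.

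In particular $|\Sigma_k-\Sigma_0|\le C|k|^{1/2}$. Appendix A gives $\varepsilon_k^{\rm HF}-\varepsilon_0^{\rm HF}\ge ck^2$. The two sides of (3.7) therefore differ by at most $\sup_k(CU^2|k|^{1/2}-ck^2)+CU^3=O(U^{8/3})$. This proves the following.

**Theorem 1.** *For each $0<z<1$ and each $v$ obeying (2.2), there are $U_0,C>0$ such that for $U<U_0$*

$$\limsup_{L\to\infty}\big|E_{\rm CG}-\kappa U^2/t\big|\le CU^{8/3}, \tag{4.3}$$

*where, with $k_0=0$,*

$$\kappa=\frac1{4\pi^2}\iint_{-\pi/2}^{\pi/2}dk_1dk_2\left[\frac{Q({\rm Re}\,w)}{\mathcal E+z}-\frac{Q({\rm Im}\,w)}{\mathcal E-z}\right]. \tag{4.4}$$

The second-order self-energy itself is standard, and equivalent sums appear in Refs. [3,8]. The theorem adds the error bound. The symmetric form (4.4) will let us determine the sign.

## V. RESULTS

### A. Hubbard interaction

Here $\hat v=1$, and all three $w_i$ equal $e^{i\Theta/2}$ with $\Theta=\theta_1+\theta_2+\theta_3$. Hence

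$$\kappa=\frac1{4\pi^2}\iint dk_1dk_2\,\frac{\mathcal E\cos\Theta-z}{\mathcal E^2-z^2}. \tag{5.1}$$

Write $c_i=\cos k_i$ and $s_i=\sin k_i$. The condition $k_1+k_2+k_3=0$ gives

$${\rm Re}\prod_i(zc_i+is_i)=z[1-(1-z^2)c_1c_2c_3],\qquad\sum_is_i^2=2-2c_1c_2c_3.$$

Since $e_i^2=z^2+(1-z^2)s_i^2$, these combine to

$$\cos\Theta=\frac{z\,(e_1^2+e_2^2+e_3^2-z^2)}{2e_1e_2e_3}. \tag{5.2}$$

Now $z^2\le\frac13\sum e_i^2$, and $\mathcal E\sum e_i^2\ge9e_1e_2e_3$ by the inequality of arithmetic and geometric means. Therefore $\mathcal E\cos\Theta\ge3z$. The loss exceeds the gain at every point of the momentum integral. Using $\mathcal E\le3$ in (5.1) gives part (a) below.

**Theorem 2.** *Consider the Hubbard interaction.*

*(a) For every $z$, $\kappa\ge z/[2(9-z^2)]$. Hence correlations increase the gap for all sufficiently small $U$.*

*(b) There is $z_0<1$ such that $\liminf_LE_{\rm CG}>0$ for all $z_0<z<1$ and all $U>0$.*

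At $z=1$ the bound in (a) is attained, and $\kappa=1/16$ agrees with the exact dimer value $E_{\rm CG}=(U^2+64t^2)^{1/2}-8t$.

*Proof of (b).* We treat three ranges of $U$.

At $z=1$, Eq. (4.2) gives $\Sigma_k=1/(32t)$ for every $k$. By continuity and (3.7), the claim holds for $z$ near 1 and $U\le U_1$, with $U_1>0$ independent of $z$.

Grover [11] proved that $E(L+1)-E(L)\ge[(U/2-J)^2-2J^2]^{1/2}$ for $U>2(1+\sqrt2)J$, where $J$ is the norm of the matrix of hopping magnitudes. Here $J=2t$, so the bound exceeds $2t>\Delta$ when $U\ge11t$.

For $U_1\le U\le11t$, put $t_\pm=t(1\pm z)$. Adding an electron to an isolated dimer costs $(U^2/4+4t_+^2)^{1/2}-t_+\ge t_++\delta$, with $\delta>0$ uniform in this range. Adding two costs at least twice as much. At chemical potential $\mu=t_++\delta/2$, the dimer thus has a unique ground state and a uniform gap.

Theorem 1 of Ref. [9] states that an open spin chain with unique, uniformly gapped on-site ground states keeps a nondegenerate ground state under finite-range perturbations whose local norms lie below a size-independent constant. Cut one weak bond and apply this after a Jordan-Wigner transformation. For small $t_-$, continuity shows that the ground state at chemical potential $\mu$ remains half filled. Restoring the bond changes each energy by at most $2t_-$. Hence $E(L+1)-E(L)\ge t_++\delta/2-4t_-$, which exceeds $\Delta=t_+-t_-$ when $t_-<\delta/6$. ∎

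### B. Long-range interaction

We first evaluate (4.4) at small dimerization. Put $\mathcal L=\ln(1/z)$, $g=\hat v(\pi)$ and $\Lambda=1+\sup_{z\le k\le\pi}|\hat v(k)|$.

**Theorem 3.** *As $z\to0$, uniformly over the interactions (2.2) with a given $b$,*

$$\kappa=\frac z{4\pi^2}\int_z^1\frac{dk}k\,\ln\frac kz\,\big[g^2+6g\,\hat v(k)-\hat v(k)^2\big]+O(z\Lambda^2\mathcal L). \tag{5.3}$$

The proof is in Appendix C. There are three consequences.

*Short range.* If $\sum_r|v(r)||r|^\delta<\infty$ for some $\delta>0$, then

$$\kappa=\frac{z\mathcal L^2}{8\pi^2}\big[\hat v(\pi)^2+6\hat v(\pi)\hat v(0)-\hat v(0)^2\big]+O(z\mathcal L). \tag{5.4}$$

For small $z$, correlations therefore lower the gap if

$$\hat v(0)>(3+\sqrt{10})\,\hat v(\pi), \tag{5.5}$$

and raise it if the reverse strict inequality holds. For a nearest-neighbor repulsion $V_1$, the threshold is $V_1/U=(\sqrt{10}-1)/6\approx0.36$. For the Hubbard interaction $\kappa\sim3z\mathcal L^2/(4\pi^2)$, so the correction grows faster than linearly with a small dimerization. The polynomial in (5.4) also results from expanding the one-loop scaling equations [14] and subtracting the HF ladder, although we do not use that argument.

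*Coulomb tail.* If $v(r)=\gamma/|r|+O(r^{-2})$ with $\gamma>0$, then $\hat v(k)=2\gamma\ln(1/k)+O(1)$, and

$$\kappa=-\frac{\gamma^2}{12\pi^2}\,z\mathcal L^4+O(z\mathcal L^3). \tag{5.6}$$

*Screening.* Divide the off-site values of such a potential by $\epsilon_0$. At fixed $z$, $\kappa$ tends to its positive Hubbard value as $\epsilon_0\to\infty$. For small $z$, put $y=2\gamma\mathcal L/\epsilon_0$ and $k=z^x$. The bracket in (5.3) becomes $6+4yx-y^2x^2$ to leading order, so

$$\kappa=\frac{z\mathcal L^2}{4\pi^2}\left[3+\frac{2y}3-\frac{y^2}{12}+O\Big(\frac{(1+y)^2}{\mathcal L}\Big)\right]. \tag{5.7}$$

The sign changes at $\epsilon_0\sim\gamma\ln(1/z)/(2+\sqrt{13})$. Screening does restore a positive correlation gap, as found in Ref. [3], but no single dielectric constant does so for all dimerizations.

We now drop the assumption of weak coupling. Say that $v$ has range $R$ if it is even, $v(0)=1$, $\hat v\ge0$, and

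$$|\nabla v(r)|\le\frac{bR}{(R+|r|)^2},\qquad|\nabla^2v(r)|\le\frac{bR}{(R+|r|)^3}. \tag{5.8}$$

For $L\ge R$, the Ohno potential with $r_0=R$ lattice spacings has this property, with $b$ independent of $R$.

**Theorem 4.** *Fix $t$, $b$, any $0<z<1$ and any $U>0$. There are $R_0,C$ such that, for every interaction of range $R\ge R_0$ and all sufficiently long rings,*

$$E_{\rm CG}\le-\chi_0U^2\sum_r[\nabla v(r)]^2+CR^{-4/3},\qquad\chi_0=\frac{z^2}{8\pi t}\int_{-\pi/2}^{\pi/2}\frac{dk}{e_k^5}. \tag{5.9}$$

*In particular, for the Ohno potential,*

$$\limsup_{L\to\infty}E_{\rm CG}\le-\frac{\pi\chi_0U^2}{8R}+CR^{-4/3}, \tag{5.10}$$

*which is negative for large $R$.*

Here $\chi_0$ is the static polarizability per site of the bare chain. Equation (5.10) follows from (5.9) because $\int_{-\infty}^\infty x^2(1+x^2)^{-3}dx=\pi/8$.

The proof has two parts. Appendix A shows that $E^{\rm HF}_{\rm gap}\ge4tz+U-CR^{-2}$. Appendix D adds an electron to the *exact* ground state, in a wave packet of width $R^{2/3}$, and surrounds it with a static polarization cloud of width $R$. A sum rule bounds the loss of correlation energy by $O(R^{-4/3})$, while the cloud gains an energy of order $1/R$. No expansion of the ground state is needed.

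## VI. DISCUSSIONS AND SUMMARY

Table I collects the results. They put the three qualitative findings of Ref. [3] on a proved footing in the regimes listed, and they locate the change of sign at small dimerization.

**Table I.** Sign of the exact correlation gap of the infinite chain.

| Interaction | Dimerization | Coupling | Sign |
|---|---|---|---|
| Ohno, large range | any | any | negative |
| Hubbard | any | weak | positive |
| Hubbard | near the dimer limit | any | positive |
| Short range | small | weak | set by (5.5) |
| Coulomb tail, fixed $\epsilon_0$ | small | weak | negative |

The limits in (5.3)-(5.7) are taken in the order $L\to\infty$, $U\to0$, $z\to0$. They do not describe the Mott regime at fixed $U$ and vanishing $z$. Our reference is the full self-consistent gap at fixed bare hopping, whereas Ref. [3] used an effective nearest-neighbor band, so its screening values cannot be compared directly with (5.7).

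Three questions remain open. We have not proved $E_{\rm CG}>0$ for the Hubbard chain at intermediate $U$ when $z\le z_0$. Theorem 4 is a one-sided bound, and we do not claim that it is sharp. Finally, the thresholds $U_0$, $z_0$ and $R_0$ have not been evaluated, so the theorems do not certify a particular parameter set for polyacetylene.

## APPENDIX A: MEAN-FIELD SOLUTION

We seek $F$ real, symmetric, of period two, and connecting only opposite sublattices. In terms of $F(k)=\sum_rF_{0r}e^{ikr}$, Eq. (2.4) reads

$$F(k)=\varepsilon_ke^{i\theta_k}+\frac U{2L}\sum_q\hat v(q)\frac{F(k-q)}{|F(k-q)|}. \tag{A1}$$

The weights $\hat v(q)/L$ form a probability distribution.

*Minimality.* Suppose a solution has $\min|F|>U/2$. Let $\delta$ be the density matrix of any $L$-electron determinant minus that of the Fermi sea of $F$. The energy difference is ${\rm tr}\,F\delta$, plus a nonnegative Hartree term, plus an exchange term that is at least $-\frac U2{\rm tr}\,\delta^2$ because $v\le1$. For a difference of projectors, ${\rm tr}\,F\delta={\rm tr}\,|F|\delta^2$ [15]. The Fermi sea of $F$ is therefore the unique minimizer.

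*Weak coupling.* Use the algebra norm $\sum_r|F_{0r}|e^{\sigma|r|}$ with small $\sigma>0$. Since the bare symbol is analytic and nonzero in a strip, $F\mapsto{\rm sgn}\,F$ is analytic near $h$, with bounds independent of $L$. Entrywise multiplication by $v$ does not increase the norm. So (2.4) is a contraction for small $U$, and $F$, $|F|$ and ${\rm sgn}\,F$ differ from their bare values by $O(U)$ in this norm. In particular $\varepsilon_k^{\rm HF}-\varepsilon_k$ is even and is $O(U)$ together with two derivatives. This gives $\varepsilon_k^{\rm HF}-\varepsilon_0^{\rm HF}\ge ck^2$ for $|k|\le\pi/2$.

*Large range.* Evenness and (5.8) imply $1-v(r)\le Cr^2/R^2$. The mean of $q^2$ in (A1) is thus at most $\frac12\pi^2[1-v(1)]\le C/R^2$. Insert on the right of (A1) the phase $\theta+\delta$, with $\delta$ odd, $\pi$-periodic and $|\delta|\le\eta$. Since $|\theta'|\le1/z$, the output satisfies

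$${\rm Re}(Fe^{-i\theta})\ge\Delta+\tfrac12U(1-\eta^2-CR^{-2}),\qquad|{\rm Im}(Fe^{-i\theta})|\le\tfrac12U(\eta+C/R).$$

Take $\eta=C_1/R$, with $C_1$ large and then $R$ large. The output phase again lies within $\eta$ of $\theta$ and has the same symmetries. Brouwer's theorem gives a solution, with

$$\min|F|\ge\Delta+\tfrac12U-CR^{-2}. \tag{A2}$$

## APPENDIX B: ESTIMATES FOR THE PROJECTION

Let $d(X)$ be the diameter of $X$ in cells and $\lambda(X)=[1+d(X)/d_0]^{1/2}$, with $d_0$ a large constant. For translation-invariant $S$ put

$$\|S\|=\frac2L\sum_X|X|\,\lambda(X)\,|S_X|. \tag{B1}$$

This bounds the sum of $\lambda(X)|S_X|$ over the sets containing any given mode.

**1. The operator $T$.** The bare dispersion has the form $(A-A'\cos2k)^{1/2}$ with $A>A'\ge0$. Its binomial series shows that its kernel $\varepsilon(j)$ is nonpositive for $j\ne0$. Therefore $\varepsilon(0)-\sum_{j\ne0}|\varepsilon(j)|=\Delta$. For the HF kernel this changes by $O(U)$.

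A hop by $j$ cells multiplies $\lambda$ by at most $1+|j|/d_0$, and $D$ is diagonal and nonnegative. For large $d_0$ and small $U$, it follows that

$$T_{YY}-\sum_{Y'\ne Y}|T_{Y'Y}|\frac{\lambda(Y')}{\lambda(Y)}\ge\tfrac{11}{12}\Delta|Y|. \tag{B2}$$

The same holds without weights. The triangle inequality now gives (3.2), and also its weighted version at $\mu=0$.

**2. The operator $W$.** Each $\rho_l$ is a normal-ordered bilinear with exponentially decaying coefficients, and $\sum_l\rho_l=\sum_j\nu_j$. Writing differences of a potential $\phi$ as sums of gradients along shortest arcs, we get

$$\sum_l\phi_l\rho_l=\sum_j\phi_{2j}\nu_j+\sum_l(\nabla\phi)_l\,p_l,$$

where $p_l$ is a normal-ordered bilinear localized exponentially near $l$.

Apply this to the densities in the normal-ordered interaction. The $\nu\nu$ term equals $D-\mathcal N/2$, and every other term contains $\nabla v$. Since $\sum|\nabla v||r|^{1/2}\le C$, the operator $W$ is a translation-invariant sum $\sum W_m\,m$ of neutral, normal-ordered monomials of degree at most four, with

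$$\frac2L\sum_m\lambda(m)|W_m|\le C. \tag{B3}$$

**3. Monopole interactions.** One has $[[D,A_X^\dagger],A_Y^\dagger]=J(X,Y)A_X^\dagger A_Y^\dagger$, where $J(X,Y)$ is the interaction between the charges of $X$ and those of $Y$.

If $X$ is neutral, pair its charges into dipoles $(i,i')$ and put $\delta=1+d(X)$. Then

$$\sum_j|v(2i-2j)-v(2i'-2j)|\Big(1+\frac{|i-j|}\delta\Big)^{1/2}\le C\ln(1+\delta)\le C\lambda(X). \tag{B4}$$

To see this, use the bound on $v$ for $|i-j|\le2\delta$, and the bound $C\delta/|i-j|^2$ on the difference elsewhere.

If $d(X)\le d(Y)$ and $j\in Y$, then $\lambda(X\cup Y)\le C\lambda(Y)(1+|i-j|/\delta)^{1/2}$. Applying (B4) to whichever set has the smaller diameter gives

$$\frac2L\sum_{X,Y}\lambda(X\cup Y)\,|J(X,Y)S_XS'_Y|\le C\|S\|\,\|S'\|. \tag{B5}$$

By translation invariance, (B4) also gives, for any set $Y$,

$$\sum_X|J(X,Y)S_X|\le C|Y|\,\|S\|. \tag{B6}$$

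**4. The ground state.** The operators $A_X^\dagger$ are even and commute with one another. Thus $e^S|0\rangle$ is an eigenvector if

$$S|0\rangle=-UT^{-1}\Big(e^{-S}We^S|0\rangle+\tfrac12[[D,S],S]|0\rangle\Big)', \tag{B7}$$

where the prime removes the vacuum component.

The commutator series of a monomial $m$ ends at fourth order. Its $n$th term vanishes unless each of the $n$ sets contains a mode annihilated by $m$. That term produces at most $2^n$ basis states, each of weight at most $\lambda(m)\prod_i\lambda(X_i)$.

By (B3) and (B5), the bracket in (B7) is a polynomial in $S$ whose multilinear parts are bounded in the weighted $\ell^1$ norm per cell. By (B2), $T^{-1}$ supplies the factor $|X|$ in (B1). So (B7) is a contraction on $\|S\|\le1$ for small $U$, and its solution has $\|S\|\le CU$. The vector $W|0\rangle$ has four particles, and $D$ is bounded on such states. This proves (ii).

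**5. Excited states.** Commute $A^\dagger_Y$ through $e^{-S}He^S$. The pure creation terms drop out, leaving

$$B|Y\rangle=[e^{-S}We^S,A^\dagger_Y]|0\rangle+\sum_XJ(X,Y)S_XA_X^\dagger A_Y^\dagger|0\rangle .$$

In the first term, only monomials that annihilate a mode of $Y$ contribute. Its part of order $n$ in $S$ is therefore at most $C|Y|\|S\|^n$. The second term is $B'|Y\rangle$, which is bounded by (B6). This proves (iii).

## APPENDIX C: SMALL DIMERIZATION

For $0<k\le k'\le\pi$,

$$|\hat v(k')-\hat v(k)|\le C[(k'-k)/k]^{1/2}. \tag{C1}$$

Indeed, split the Fourier series at $|r|=M$. The heads differ by at most $CM(k'-k)$, and summation by parts bounds the tails by $C/(kM)$. Choose $M=[k(k'-k)]^{-1/2}$. Iterating (C1) gives $|\hat v(k)|\le\Lambda+C\ln(2z/k)$ for $k<z$.

The integrand of (4.4) is symmetric under permutations and a common sign change of the $k_i$. It is also unchanged when two of them are shifted by $\pi$ and $-\pi$. The integral is thus 12 times the integral over the triangle

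$$(k_1,k_2,k_3)=(p,k,-k-p),\qquad0\le p\le k,\quad p+2k\le\pi .$$

There $|w_i|\le C\Lambda$, because $|\sin\beta_i|\le|k_i|/(2z)$. Write the integrand as

$$\frac{\mathcal E\,{\rm Re}\,Q(w)-z[Q({\rm Re}\,w)+Q({\rm Im}\,w)]}{\mathcal E^2-z^2}.$$

The region $k\le2z$ contributes $O(z\Lambda^2)$. For $k\ge2z$, $\mathcal E$ is comparable to $k$, so the term with the explicit factor $z$ contributes $O(z\Lambda^2\mathcal L)$.

In the latter region $\theta_2=\pi/2+O(z/k)$, $\theta_3=-\pi/2+O(z/k)$ and $\beta_1=O(zp/k^2)$. Put $\zeta=e^{i\theta_p/2}$ and $v_\pm(k)=\frac12[\hat v(k)\pm\hat v(k+\pi)]$. Then (4.1) gives $w=x\zeta+iy\bar\zeta+O(\Lambda z/k)$, with real vectors

$$x=\big(\hat v(\pi+p),\,v_+(k),\,v_+(k+p)\big),\qquad y=\big(0,\,-v_-(k),\,v_-(k+p)\big).$$

Consequently

$${\rm Re}\,Q(w)=[Q(x)-Q(y)]\cos\theta_p+O(\Lambda^2z/k).$$

By (C1) and direct substitution,

$$Q(x)-Q(y)=\tfrac16[g^2+6g\hat v(k)-\hat v(k)^2]+O\big(\Lambda[(p/k)^{1/2}+k^{1/2}]\big).$$

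We also have

$$\frac{\mathcal E}{\mathcal E^2-z^2}=\frac1{2k}+O\Big(\frac{p+z}{k^2}+k\Big),\qquad0\le\cos\theta_p\le\frac{Cz}{p+z}.$$

Each error term integrates to $O(z\Lambda^2\mathcal L)$, as does the region $k>1$. Finally, $\int_0^k\cos\theta_p\,dp=z[\ln(k/z)+O(1)]$ for $2z\le k\le1$. The factors $12\cdot\frac16\cdot\frac12$ multiply to one, and (5.3) follows.

## APPENDIX D: THE POLARON AT ARBITRARY COUPLING

Constants here may depend on $U$ but not on $R$. Put $V=Uv$, $\Phi_l=\sum_{l'}V(l-l')\rho_{l'}$, $\ell=R^{2/3}$ and $E=E(L)$. The modes, $\mathcal N$ and normal ordering now refer to the bare bands, whose projectors are $\Pi_c$ and $\Pi_v$.

In view of (A2), it suffices to prove

$$E(L+1)-E\le\Delta+\tfrac12U-\tfrac12\chi_0\sum_r(\nabla V)^2+CR^{-4/3}. \tag{D1}$$

The right side is positive for large $R$, so we may assume $E(L\pm1)\ge E$.

**1. The ground state.** Let $\langle\cdot\rangle$ be the equal-weight average over the ground states with $L$ electrons. It is invariant under cell translations and the particle-hole transformation, so $\langle\Phi_l\rangle=0$.

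In the bare Fermi sea, density correlations decay exponentially and sum to zero. Its interaction energy $\mathcal V_0$ is therefore unchanged if $V$ is replaced by $V-U$, and $\mathcal V_0\le CL/R^2$. The variational principle gives

$$\Delta\langle\mathcal N\rangle+\langle\mathcal V\rangle\le CL/R^2. \tag{D2}$$

Moreover $2(1-\cos q)\hat V(q)\le\sum|\nabla^2V|\le C/R$, which implies $\sum_l(\nabla\Phi_l)^2\le(C/R)\mathcal V$. Hence

$$\langle(\nabla\Phi_l)^2\rangle\le CR^{-3}. \tag{D3}$$

**2. The added electron.** Choose a normalized packet $u=\sum_k\varphi_ku_k$, where $\varphi_k$ is a fixed smooth bump scaled to $|k|\le1/\ell$. Then

$$|\varphi_k|^2\le C\ell/L,\qquad(u,hu)\le\Delta+C\ell^{-2},\qquad|u(l)|\le C\ell^{-1/2}(1+|l|/\ell)^{-2}.$$

Let $a^\dagger$ create this orbital with spin up. By (D2), $n=\langle a^\dagger a\rangle\le C\ell/R^2$. We use the identity

$$\langle a(H-E)a^\dagger\rangle=\langle\{a,[H,a^\dagger]\}\rangle+\langle a^\dagger(H-E)a\rangle. \tag{D4}$$

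Since $[\mathcal V,c^\dagger_{ls}]=c^\dagger_{ls}(\Phi_l+U/2)$, the first term equals

$$(u,hu)+U/2-(u,(V\circ\varrho)u),$$

where $\varrho$ is the exact spin-up density matrix. The entrywise product of positive semidefinite matrices is positive semidefinite. This term is therefore at most $\Delta+U/2+C\ell^{-2}$.

For the second term we use a sum rule of the Galitskii-Migdal type [16]. For each electron or hole Bloch mode $\xi$, the quantity

$$\tau_\xi=\langle\xi^\dagger(H-E)\xi\rangle=\langle\xi^\dagger[H,\xi]\rangle$$

is nonnegative. By translation invariance, the second term of (D4) is at most $(C\ell/L)\sum_\xi\tau_\xi$.

For an even normal-ordered monomial $m$, the sum $\sum_\xi\xi^\dagger[m,\xi]$ equals $-m$ times the number of its creation operators. Decompose $\mathcal V=\mathcal V_0+\mathcal V_2+\mathcal V_4$ by degree and take real parts:

$$\sum_\xi\tau_\xi=-\langle{:}H_0{:}\rangle-\langle\mathcal V_2\rangle-2\langle\mathcal V_4\rangle=-\langle{:}H_0{:}\rangle-2\langle\mathcal V\rangle+2\mathcal V_0+\langle\mathcal V_2\rangle .$$

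The first two terms on the right are nonpositive. Also

$$\mathcal V_2=\tfrac12U\mathcal N+\tfrac12\,{:}d\Gamma\big((V-U)\circ{\rm sgn}\,h\big){:},$$

whose last term has norm at most $CL/R^2$. With (D2), this gives $\sum\tau_\xi\le CL/R^2$.

Define the $(L+1)$-electron state $\langle X\rangle'=\langle aXa^\dagger\rangle/(1-n)$. Since $\ell^{-2}=\ell/R^2=R^{-4/3}$, we have shown

$$\langle H\rangle'-E\le\Delta+U/2+CR^{-4/3}. \tag{D5}$$

**3. The cloud.** Let $\phi_l=V(l)$ and $\phi^\perp=\Pi_c\phi\Pi_v+\Pi_v\phi\Pi_c$. Define the real antisymmetric matrix

$$K=K_0-K_0^\dagger,\qquad K_0=-\int_0^\infty e^{-\tau|h|}\,\Pi_c\phi\Pi_v\,e^{-\tau|h|}\,d\tau .$$

It satisfies $[h,K]=-\phi^\perp$.

Put $f_l=R/(R+|l|)^2$, so that $\sum_lf_l^n\le CR^{1-n}$. Write $M=O(f^n)$ if $|M_{ll'}|\le Cf_l^ne^{-\sigma|l-l'|}$ for some $\sigma>0$. Exponents add in products, because $f$ varies slowly. Since $\Pi_c\phi\Pi_v=\Pi_c[\phi,\Pi_v]$ and the bands are analytic and gapped, both $\phi^\perp$ and $K$ are $O(f)$.

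We apply the number-conserving unitary $\mathcal U=e^{d\Gamma(K)}$. The kinetic energy transforms as

$$e^{-K}he^K=h-\phi^\perp-\tfrac12[\phi^\perp,K]+O(f^3).$$

For any potential $\psi$, we have $e^{-K}\psi e^K-\psi=\int_0^1e^{-sK}[\psi,K]e^{sK}ds$ and $[\psi,K]_{ll'}=(\psi_l-\psi_{l'})K_{ll'}$. Expressing the differences as sums of gradients gives

$$\mathcal U^\dagger\Big(\sum_l\psi_l\rho_l\Big)\mathcal U=\sum_l\psi_l\rho_l+\sum_l(\nabla\psi)_l\,\pi_l,$$

with Hermitian bilinears $\pi_l$ of norm at most $Cf_l$. Therefore

$$\mathcal U^\dagger\mathcal V\mathcal U=\mathcal V+\tfrac12\sum_l\{\nabla\Phi_l,\pi_l\}+O(R^{-2}).$$

The remainder is bounded in norm by $\sum|\nabla^2V|\sum\|\pi_l\|^2$.

Next,

$$(\nabla\Phi_l-\nabla\phi_l)a^\dagger=a^\dagger\nabla\Phi_l+\sum_m[\nabla V(l-m)-\nabla V(l)]\,u(m)c^\dagger_{m\uparrow}.$$

The sum has norm at most $C\ell/R^2$. By (D3), we may thus replace $\nabla\Phi_l$ by $\nabla\phi_l$ in $\langle\cdot\rangle'$, with total error $O(R^{-4/3})$. Since $\sum(\nabla\phi)_l\pi_l=d\Gamma([\phi,K]+O(f^3))$, we find

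$$\langle\mathcal U^\dagger H\mathcal U\rangle'=\langle H\rangle'-\langle d\Gamma(\phi^\perp)\rangle'+\langle d\Gamma(M)\rangle'+O(R^{-4/3}), \tag{D6}$$

where $M=[\phi,K]-\frac12[\phi^\perp,K]=O(f^2)$.

**4. The energy of the cloud.** The operator $X=d\Gamma(\phi^\perp)$ is odd under the particle-hole transformation, so $\langle X\rangle=0$. Also $\{a,[X,a^\dagger]\}=(u,\phi^\perp u)=0$. Hence

$$\langle aXa^\dagger\rangle=-\langle[X,a^\dagger]a\rangle-\langle a^\dagger[a,X]\rangle-\langle a^\dagger Xa\rangle .$$

As $\|X\|\le C$ and $\|[X,a^\dagger]\|\le C/R$, this is $O(\sqrt n/R+n)=O(R^{-4/3})$.

Let $\xi_l$ be the electron or hole annihilator contained in $c_{ls}$ or $c_{ls}^\dagger$. By (D2) and the bound on $u(l)$, $\langle\xi_l^\dagger\xi_l\rangle'\le C/\ell$. The Schwarz inequality then shows that $\langle c^\dagger_{ls}c_{l's}\rangle'$ differs from its Fermi-sea value by at most $C\ell^{-1/2}=CR^{-1/3}$. The moduli of the entries of $M$ sum to $O(1/R)$. Therefore

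$$\langle d\Gamma(M)\rangle'=2\,{\rm tr}\,\Pi_vM+O(R^{-4/3}).$$

Because $K$ connects only different bands, $2\,{\rm tr}\,\Pi_vM=2\,{\rm tr}(\Pi_v\phi K_0)$. In the orbitals (2.3) this equals

$$-\frac1{2L}\sum_q\chi(q)\hat V(q)^2,\qquad\chi(q)=\frac4L\sum_k\frac{\sin^2[(\theta_{k+q}-\theta_k)/2]}{\varepsilon_k+\varepsilon_{k+q}},$$

where $q$ runs over the full zone and $k$ over the reduced zone.

The function $\chi$ is smooth and even. As $L\to\infty$, $\chi(q)=2\chi_0(1-\cos q)+O((1-\cos q)^2)$, with

$$\chi_0=\int_{-\pi/2}^{\pi/2}\frac{\theta_k'^2}{4\pi\varepsilon_k}\,dk,$$

which is the constant in (5.9). Since $\sum(\nabla^2V)^2\le CR^{-3}$, for sufficiently long rings

$$2\,{\rm tr}\,\Pi_vM=-\tfrac12\chi_0\sum_r(\nabla V)^2+O(R^{-3}).$$

Combining this with (D5), (D6) and $E(L+1)\le\langle\mathcal U^\dagger H\mathcal U\rangle'$ proves (D1), and hence Theorem 4. ∎
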